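\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbf K}
\newcommand{\Ss}{\mathfrak S}
\newcommand{\ASM}{\mathbf{ASM}}
\newcommand{\TL}{\operatorname{TL}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\defn}[1]{\textsl{#1}}

\title[Catalan congruences, TL bases, and quasi-symmetric coinvariants]{Catalan congruences, Temperley--Lieb bases in every rank, and quasi-symmetric coinvariants}
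\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F.~Hivert, V.~Pilaud and L.~Schwob showed that the transversals of a catalan congruence on alternating sign matrices are bases of the Temperley--Lieb algebra with parameter~$2$.
We prove this for every parameter and every signed lift of the permutations to braids, and we show that this stronger property characterizes catalan congruences.
For the Temperley--Lieb algebra of rank~$k$, exactly one congruence has the analogous property when $k=3$, and no nontrivial one has it when $k\ge4$, but a partition of the Bruhat order into intervals has it for every~$k$.
We also solve the problem they left open on quasi-symmetric polynomials.
The vanishing ideal of the maxima of a catalan congruence always has the same lexicographic initial ideal as the quasi-symmetric ideal, while its top degree components generate that ideal only for the excedance congruence and its transpose.
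\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Catalan number~$C_n$ is the dimension of two algebras attached to the symmetric group~$\Ss_n$.
One is the Temperley--Lieb algebra~$\TL_n(2)$, a quotient of the group algebra.
The other, studied by J.-C.~Aval, F.~Bergeron and N.~Bergeron~\cite{ABB}, is the quotient of $\K[x_1,\dots,x_n]$ by the ideal~$\langle\QSym_n^+\rangle$ generated by the quasi-symmetric polynomials without constant term.
N.~Bergeron and L.~Gagnon~\cite{BG} connected them through the excedance relation on~$\Ss_n$.
Each system of representatives of this relation is a basis of~$\TL_n(2)$.
Moreover, if $I$ is the vanishing ideal of the maxima of its classes, then the ideal~$\gr I$ spanned by the top degree components of the elements of~$I$ is~$\langle\QSym_n^+\rangle$.

F.~Hivert, V.~Pilaud and L.~Schwob~\cite{HPS} placed this relation in a large family.
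They call \defn{catalan} the congruences of the lattice~$\ASM_n$ of alternating sign matrices whose quotient is the Stanley lattice on Dyck paths.
For any congruence of~$\ASM_n$, let us call \defn{blocks} the nonempty intersections of its classes with~$\Ss_n$, and \defn{transversal} a set formed by one permutation in each block.

\begin{theorem}[\cite{HPS}]
\label{thm:HPS}
A catalan congruence of~$\ASM_n$ has the following properties:
\begin{enumerate}[(i)]
\item the maximum of each of its $C_n$ classes is a covexillary permutation,
\item each block has a least element, and these elements are the $321$-avoiding permutations,
\item each transversal is a basis of the complex algebra~$\TL_n(2)$.
\end{enumerate}
\end{theorem}

Whether the result of~\cite{BG} on~$\gr I$ extends to all catalan congruences is left open in~\cite{HPS}.
In this paper, we strengthen Theorem~\ref{thm:HPS} to an equivalence valid for all parameters and all ranks, and we answer this question.

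Let $R$ be a commutative ring and $q$ a unit of~$R$.
The Hecke algebra~$H_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and to $(T_i-q)(T_i+1)=0$, and standard basis $(T_\sigma)_{\sigma\in\Ss_n}$.
For $k\ge2$, the \defn{Temperley--Lieb algebra of rank~$k$} is
\[
\TL_n^k(R,q):=H_n/\langle Y\rangle,\qquad\text{where}\qquad Y:=\sum_{w\in\Ss_{k+1}}(-q)^{-\ell(w)}T_w,
\]
with $Y:=0$ if $k\ge n$.
This is the quotient arising in Schur--Weyl duality for~$\mathfrak{gl}_k$.
For $k=2$, it is the usual Temperley--Lieb algebra with loop parameter $q^{1/2}+q^{-1/2}$.
A \defn{lift} of~$\sigma\in\Ss_n$ is a product $T_{i_1}^{\pm1}\cdots T_{i_\ell}^{\pm1}$, where $s_{i_1}\cdots s_{i_\ell}$ is a reduced word for~$\sigma$ and the signs are arbitrary.
We denote by $\Av_k\subseteq\Ss_n$ the set of permutations with no decreasing subsequence of length~$k+1$.

\begin{theorem}
\label{thm:main1}
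For $k\ge2$ and a congruence~$\equiv$ of~$\ASM_n$, the following are equivalent:
\begin{enumerate}[(i)]
\item for all $R$ and~$q$, arbitrary lifts of the elements of an arbitrary transversal of~$\equiv$ form a basis of~$\TL_n^k(R,q)$,
\item each block of~$\equiv$ has a least element, and these elements form the set~$\Av_k$,
\item either $k=2$ and $\equiv$ is catalan, or $k=3$ and $\equiv$ is the record congruence of Definition~\ref{def:record}, or $k\ge\max(4,n)$ and $\equiv$ is the equality.
\end{enumerate}
\end{theorem}

Lattice congruences thus stop at rank~$3$. The bases themselves exist in every rank.

\begin{theorem}
\label{thm:main2}
Let $k\ge2$ and let $\preceq$ be any linear extension of the Bruhat order on~$\Av_k$.
For $\sigma\in\Ss_n$, let $\pi(\sigma)$ be the $\preceq$-largest element of $\Av_k\cap[\id,\sigma]$.
\begin{enumerate}[(i)]
\item Arbitrary lifts of arbitrary representatives of the fibers of~$\pi$ form a basis of~$\TL_n^k(R,q)$.
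\item For a suitable~$\preceq$, all fibers of~$\pi$ are intervals of the Bruhat order.
\end{enumerate}
\end{theorem}

For the last statement, fix a field~$\K$ of characteristic zero and distinct $t_1,\dots,t_n\in\K$, and view a permutation~$\sigma$ as the point $(t_{\sigma(1)},\dots,t_{\sigma(n)})$.
The setting of~\cite{BG,HPS} is~$t_i=i$.

\begin{theorem}
\label{thm:main3}
Let $I$ be the vanishing ideal of the maxima of the classes of a catalan congruence~$\equiv$ of~$\ASM_n$.
\begin{enumerate}[(i)]
\item The ideals $I$ and $\langle\QSym_n^+\rangle$ have the same initial ideal for the lexicographic order with $x_1<\dots<x_n$.
\item We have $\gr I=\langle\QSym_n^+\rangle$ if and only if $\equiv$ is the excedance congruence or its transpose.
\end{enumerate}
\end{theorem}

Let us compare these statements with earlier work.
The basis~$\Av_k$ is that of K.~N.~Raghavan, P.~Samuel and K.~V.~Subrahmanyam~\cite{RSS}.
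For $k=2$ and general~$q$, M.~Zinno~\cite{Zinno} proved that the simple elements of the Birman--Ko--Lee monoid form a basis (see~\cite{Gobet} for other Coxeter elements).
These braids are lifts of the maxima of the excedance congruence or of its transpose, by a result of F.~Digne and T.~Gobet~\cite{DG}, so Zinno's basis is among those of Theorem~\ref{thm:main1}.
The ``if'' part of Theorem~\ref{thm:main3}\,(ii) is due to~\cite{BG} for~$t_i=i$, and follows from~\cite{BGNST} in general.
Note also that the parameter and the lifts are needed for the converse in Theorem~\ref{thm:main1}.
At~$q=1$, multiplication by the longest permutation~$w_0$ preserves bases, so the mirror images of catalan congruences also satisfy Theorem~\ref{thm:HPS}\,(iii).
We do not classify the congruences with that weaker property.

Section~\ref{sec:tests} describes congruences by rank conditions and gives a greedy construction of the maxima of a catalan congruence.
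The key to Section~\ref{sec:bases} is that, when $\tau$ is maximal in $\Av_k\cap[\id,\sigma]$, the whole interval $[\tau,\sigma]$ is obtained by permuting values inside $k$ increasing subsequences of~$\tau$.
This yields Theorem~\ref{thm:main2}, and then Theorem~\ref{thm:main1} in Section~\ref{sec:classification}.
The two parts of Theorem~\ref{thm:main3} are proved in Sections~\ref{sec:lex} and~\ref{sec:gr}, which only rely on Section~\ref{sec:tests}.

\section{Congruences of $\ASM_n$}
\label{sec:tests}

\subsection{Tests}

For $A\in\ASM_n$, let $r_A(a,b)$ be the sum of the entries in the first $a$ rows and $b$ columns.
It grows by $0$ or~$1$ when $a$ or $b$ grows by~$1$, it is at least $a+b-n$, and $A\le A'$ if and only if $r_A\ge r_{A'}$.
For a permutation, $r_\sigma(a,b)=\#\{i\le a\mid\sigma(i)\le b\}$, and $\le$ is the Bruhat order.

A \defn{test} is a triple $(a,b,v)$ with $1\le v\le\min(a,b)$ and $a+b-v\le n-1$.
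We say that $A$ \defn{passes} it if $r_A(a,b)\ge v$, and \defn{fails} it otherwise.
The matrices failing it are those above the join irreducible with barycentric coordinates $(v-1,\,a-v,\,b-v,\,n-1-a-b+v)$ in~\cite[Sect.~2.3]{HPS}.
As $\ASM_n$ is distributive, its congruences therefore correspond bijectively to the sets~$J$ of tests, two matrices being congruent when they pass the same tests of~$J$ \cite[Sect.~4.1]{HPS}.
Observe that $w_0$ fails all tests, and that $w_0s_a$ passes only $(a,n-a,1)$.

\begin{lemma}
\label{lem:separation}
For each test $(a,b,v)$, there are permutations $\tau^-,\tau^+$ distinguished by this test only, such that $\tau^-\in\Av_3$, and even $\tau^-\in\Av_2$ if $v\in\{a,b\}$.
In particular, adding a test to~$J$ strictly increases the number of blocks.
\end{lemma}

\begin{proof}
With $\oplus$ and $\ominus$ denoting direct and skew sums, take
\[
\tau^-:=\id_{v-1}\oplus(\id_{a-v}\ominus\id_2\ominus\id_{b-v})\oplus\id_{n-1-a-b+v}
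\qquad\text{and}\qquad\tau^+:=\tau^-s_a.
\]
As $\tau^-(a)=b$ and $\tau^-(a+1)=b+1$, the functions $r_{\tau^-}$ and $r_{\tau^+}$ differ only at~$(a,b)$, where they equal $v$ and~$v-1$.
\end{proof}

\subsection{Walls}

We order $\Z^2$ componentwise.

\begin{definition}
A \defn{wall} of order~$n$ is an order preserving map $W(u,v)=(a(u,v),b(u,v))$ from $\{(u,v)\mid1\le v\le u\le n-1\}$ to~$\Z^2$ with $a(u,v)+b(u,v)=u+v$ and $W(v,v)=(v,v)$.
Its \defn{test at~$(u,v)$} is $(a(u,v),b(u,v),v)$, and its \defn{apex} is $(u,v)=(n-1,1)$.
\end{definition}

These conditions say that $b-a$ is a depth triangle in the sense of~\cite[Sect.~4.3]{HPS}.
It is proved there that the catalan congruences are exactly those defined by the tests of a wall.
A matrix which passes the test at~$(u,v)$ also passes those at $(u+1,v)$ and $(u,v-1)$, when they exist.

\begin{example}
The excedance congruence has wall $W^+(u,v):=(\lceil\frac{u+v}2\rceil,\lfloor\frac{u+v}2\rfloor)$, and its transpose has wall $W^-(u,v):=(\lfloor\frac{u+v}2\rfloor,\lceil\frac{u+v}2\rceil)$.
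There is no other wall for $n\le3$.
Conjugation by~$w_0$ sends the congruence of~$W$ to that of $(u,v)\mapsto(n,n)-W(n-v,n-u)$, so it exchanges $W^+$ and~$W^-$.
\end{example}

\subsection{Maxima of congruence classes}
\label{subsec:maxima}

Let $\Max(W)$ be the set of maxima of the classes defined by a wall~$W$.
Extend $W$ to $1\le v\le u\le n$ in any way which keeps its defining conditions, for instance by $W(n,v)=W(n-1,v)+(1,0)$ for~$v<n$.
A \defn{path} is a sequence $U=(u_1\le\dots\le u_n)$ with all $(u_v,v)$ in the domain of~$W$.
Write $(a_v,b_v):=W(u_v,v)$, and define a permutation~$\sigma_U$ in $n$ steps by the following \defn{greedy rule}:
\begin{quote}
at step~$v$, let $i_v$ be the largest unused row with $i_v\le a_v$, let $j_v$ be the largest unused column with $j_v\le b_v$, and set $\sigma_U(i_v):=j_v$.
\end{quote}
This is possible since $a_v,b_v\ge v$.

\begin{proposition}
\label{prop:greedy}
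The map $U\mapsto\sigma_U$ is a bijection from the paths to~$\Max(W)$, and $u_v$ is the least $u\ge v$ such that $r_{\sigma_U}(W(u,v))\ge v$.
\end{proposition}

\begin{proof}
Given $A\in\ASM_n$, let $u_v$ be the least $u\ge v$ with $r_A(W(u,v))\ge v$, an inequality which holds for~$u=n$.
This defines a path~$U$, which depends only on the class of~$A$ and determines it.

We claim that $A\le\sigma_U$.
Consider $(a,b)$ with $r_{\sigma_U}(a,b)>0$, and let $v$ be the last step with $i_v\le a$ and $j_v\le b$.
The points $(a_v,b_v)$ form a strictly increasing chain, so row~$a_v$ or column~$b_v$ is unused before step~$v$.
By symmetry, assume that $j_v=b_v$, so that $b\ge b_v$.
Let $d:=\max(0,a_v-a)$.
The $d$ rows $a+1,\dots,a_v$ were all used before step~$v$, hence
\[
r_{\sigma_U}(a,b)\le v-d\le r_A(a_v,b_v)-d\le r_A(a,b).
\]
This proves the claim, so $\sigma_U$ fails all tests failed by~$A$.
As $r_{\sigma_U}(a_v,b_v)\ge v$ for all~$v$, it also passes all tests of~$W$ passed by~$A$.
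Thus $\sigma_U$ is the maximum of the class of~$A$.
We conclude since there are $C_n$ classes and $C_n$ paths.
\end{proof}

In particular, $\sigma_U\in\Ss_m\times\Ss_{n-m}$ if and only if $u_m=m$, in which case the greedy rule splits into two independent parts. Hence
\begin{equation}
\label{eq:parabolic}
\Max(W)\cap(\Ss_m\times\Ss_{n-m})=\Max(W_1)\times\Max(W_2),
\end{equation}
where $W_1$ is the restriction of~$W$ to $u<m$, and $W_2(u,v):=W(u+m,v+m)-(m,m)$.

\section{Bases of the Temperley--Lieb algebras}
\label{sec:bases}

In this section, we prove Theorem~\ref{thm:main2}.
We use the standard properties of the Bruhat order~\cite[Chap.~2]{BB}, notably the \defn{lifting property}: if $x\le y$, $xs>x$ and $ys<y$ for a simple transposition~$s$, then $x\le ys$ and $xs\le y$.

\subsection{Lifts}

Since $T_i^{-1}=q^{-1}T_i+q^{-1}-1$, a lift of~$\sigma$ is the sum of $T_\sigma$ times a power of~$q$ and of a combination of the~$T_\rho$ with~$\rho<\sigma$.
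Since $T_x^{-1}T_{xs_i}=T_i^{\pm1}$ for all~$x\in\Ss_n$, telescoping shows that $T_x^{-1}T_{x\sigma}$ is a lift of~$\sigma$.
These particular lifts come from the Mikado braids of~\cite{DG}, and they give a short proof of the following known fact (compare~\cite{RSS}).

\begin{lemma}
\label{lem:span}
In $\TL_n^k(R,q)$, each $T_\sigma$ is a combination of the~$T_\tau$ with $\tau\in\Av_k\cap[\id,\sigma]$.
\end{lemma}

\begin{proof}
Assume that $\sigma$ has a decreasing subsequence of length~$k+1$, with set of values~$V$.
Choose $x\in\Ss_n$ with $x(V)=[k+1]$, and let $y$ be the shortest element of the coset $\Ss_{k+1}x\sigma$.
Then
\[
0=T_x^{-1}YT_y=\sum_{w\in\Ss_{k+1}}(-q)^{-\ell(w)}\,T_x^{-1}T_{wy}.
\]
Here $T_x^{-1}T_{wy}$ is a lift of $x^{-1}wy$, which runs once through the permutations obtained from~$\sigma$ by rearranging the values of~$V$.
All of them are below~$\sigma$.
Hence $T_\sigma$ is a combination of the~$T_\rho$ with $\rho<\sigma$, and we conclude by induction.
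\end{proof}

\subsection{Colorings}

A \defn{coloring} is a map $c:[n]\to[k]$, and we write $c\sigma$ for $c\circ\sigma$.
The algebra~$H_n$ acts on the right on the free $R$-module spanned by the colorings, by
\[
c\cdot T_i=\begin{cases}q\,c&\text{if }c(i)=c(i+1),\\ cs_i&\text{if }c(i)<c(i+1),\\ q\,cs_i+(q-1)\,c&\text{if }c(i)>c(i+1).\end{cases}
\]
This is the usual tensor space, a direct sum of the permutation modules of~\cite{DJ}.
The action factors through~$\TL_n^k(R,q)$.
Indeed, for $i\le k$, we have $Y\in(q-T_i)H_n$ and thus $T_iY=-Y$.
So sorting $c(1),\dots,c(k+1)$ changes $c\cdot Y$ by at most a sign.
After sorting, $c(i)=c(i+1)$ for some $i\le k$, whence $c\cdot Y=0$.

We say that $c$ is \defn{adapted} to~$\tau$ if the values of each color appear in increasing order in~$\tau$.

\begin{proposition}
\label{prop:coefficient}
Let $c$ be adapted to~$\tau$, let $\beta$ be a lift of~$\sigma$, and let $\lambda$ be the coefficient of~$c\tau$ in~$c\cdot\beta$.
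\begin{enumerate}[(i)]
\item If $\tau\not\le\sigma$, then $\lambda=0$.
\item If $\tau\le\sigma$ and $c\rho=c\tau$ for all $\rho\in[\tau,\sigma]$, then $\lambda\in q^{\Z}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the subword property, each coloring appearing in $c\cdot\beta$ is of the form $c\rho$ with $\rho\le\sigma$.
If $c\rho=c\tau$, then $\tau$ is obtained from~$\rho$ by sorting the values of each color, so $\tau\le\rho$.
This shows~(i).

We prove~(ii) by induction on~$\ell(\sigma)$, the case $\sigma=\id$ being clear.
Write $\beta=\beta'T_i^{\pm1}$, where $\beta'$ is a lift of $\sigma s<\sigma$ and $s:=s_i$.
Set $d:=c\tau=c\sigma$.

Assume first that $ds=d$.
Then $\tau s>\tau$ since $c$ is adapted, so $\tau\le\sigma s$.
As $\lambda$ is $q^{\pm1}$ times the coefficient of~$d$ in~$c\cdot\beta'$, we conclude by induction applied to $[\tau,\sigma s]$.

Assume now that $ds\ne d$.
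Then neither $\tau s$ nor $\sigma s$ lies in $[\tau,\sigma]$, so $\tau s<\tau$, $\tau s\le\sigma s$ and $\tau\not\le\sigma s$.
By~(i), the coloring~$d$ does not appear in~$c\cdot\beta'$.
Hence $\lambda$ is a power of~$q$ times the coefficient of $ds=c\tau s$ in~$c\cdot\beta'$.
The coloring~$c$ is adapted to~$\tau s$, so it remains to check that $c\rho=ds$ for $\rho\in[\tau s,\sigma s]$.
If $\rho s<\rho$, the lifting property would give $\tau\le\rho\le\sigma s$.
Thus $\rho s>\rho$, and the lifting property gives $\tau\le\rho s\le\sigma$, so that $c\rho s=d$.
\end{proof}

\subsection{Layers}

The \defn{layer} of an entry of a permutation is the maximal length of a decreasing subsequence ending at this entry.
Each layer is an increasing subsequence (these are the classical shadow lines of X.~Viennot~\cite{Viennot}).
For $\tau\in\Av_k$, coloring each value by its layer thus defines a coloring~$c_\tau$ adapted to~$\tau$.

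\begin{lemma}
\label{lem:cover}
If $\tau\in\Av_k$ is covered by $\tau'=\tau\circ(i,j)\notin\Av_k$, then $\tau(i)$ and $\tau(j)$ are in the same layer of~$\tau$, and each of them belongs to a decreasing subsequence of~$\tau$ of length~$k$.
\end{lemma}

\begin{proof}
Say $i<j$.
Then $\tau(i)<\tau(j)$, and no $i<l<j$ satisfies $\tau(i)<\tau(l)<\tau(j)$.
Let $D$ be a decreasing subsequence of~$\tau'$ of length~$k+1$.
It contains at least one of the new entries $(i,\tau(j))$ and $(j,\tau(i))$.
Suppose that it contains only the first.
If the next entry of~$D$ has a position $l<j$, then $\tau(l)<\tau(i)$ and we replace $(i,\tau(j))$ by $(i,\tau(i))$.
Otherwise we replace it by $(j,\tau(j))$.
Both cases contradict $\tau\in\Av_k$.
Symmetrically, $D$ cannot contain only the second.

So $D$ contains both new entries, consecutively, with say $p$ entries before them and $k-1-p$ after them.
Replacing this pair by either $(i,\tau(i))$ or $(j,\tau(j))$ gives a decreasing subsequence of~$\tau$ of length~$k$.
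As $\tau\in\Av_k$, both entries are in layer exactly~$p+1$.
\end{proof}

\begin{proposition}
\label{prop:layers}
Let $\tau$ be maximal in $\Av_k\cap[\id,\sigma]$ and let $\rho\in[\tau,\sigma]$.
Then $c_\tau\rho=c_\tau\tau$.
Moreover, $\rho(i)=\tau(i)$ whenever $\tau(i)$ belongs to no decreasing subsequence of~$\tau$ of length~$k$.
\end{proposition}

\begin{proof}
Refine $c_\tau$ to a map~$c$ by giving a new color of its own to each value belonging to no decreasing subsequence of length~$k$.
We show that $c\rho=c\tau$ by induction on~$\ell(\rho)$, with a standard argument on intervals of length two (compare~\cite{Dyer}).
For $\ell(\rho)\le\ell(\tau)+1$, this follows from Lemma~\ref{lem:cover}.
Otherwise, choose $x\in[\tau,\rho]$ of length $\ell(\rho)-2$.
The interval $[x,\rho]$ has two middle elements $\theta_1x\ne\theta_2x$, and $\rho=\theta_3\theta_1x=\theta_4\theta_2x$, where the $\theta_i$ are transpositions.
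By induction, $c\theta_1=c\theta_2=c$, so $c$ is constant on the cycles of $\theta_2\theta_1=\theta_4\theta_3$.
As $\theta_3\ne\theta_4$, the two values exchanged by~$\theta_3$ lie in the same cycle of~$\theta_4\theta_3$.
Hence $c\theta_3=c$ and $c\rho=cx=c\tau$.
\end{proof}

\subsection{Bases}

\begin{proof}[Proof of Theorem~\ref{thm:main2}\,(i)]
For $\tau\in\Av_k$ and $h\in\TL_n^k(R,q)$, let $\varphi_\tau(h)$ be the coefficient of $c_\tau\tau$ in $c_\tau\cdot h$.
Choose $\sigma_\tau\in\pi^{-1}(\tau)$ and a lift~$\beta_\tau$ of~$\sigma_\tau$.
If $\varphi_{\tau'}(\beta_\tau)\ne0$, then $\tau'\le\sigma_\tau$ by Proposition~\ref{prop:coefficient}\,(i), so $\tau'\preceq\tau$.
As $\tau$ is maximal in $\Av_k\cap[\id,\sigma_\tau]$, Propositions~\ref{prop:layers} and~\ref{prop:coefficient}\,(ii) show that $\varphi_\tau(\beta_\tau)$ is a unit.
So the map $\Phi:=(\varphi_\tau)_\tau:\TL_n^k(R,q)\to R^{\Av_k}$ sends $(\beta_\tau)_\tau$ to a basis.
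This applies in particular to $(T_\tau)_{\tau\in\Av_k}$, which spans by Lemma~\ref{lem:span}.
Hence $\Phi$ is an isomorphism, and every family $(\beta_\tau)_\tau$ is a basis.
\end{proof}

\begin{corollary}
\label{coro:partition}
Consider a partition of~$\Ss_n$ such that
\begin{itemize}
\item each part has a least element, and these elements form the set~$\Av_k$,
\item for some total order on the parts, the map sending a permutation to its part is order preserving.
\end{itemize}
Then the parts are the fibers of~$\pi$ for some linear extension~$\preceq$.
\end{corollary}

\begin{proof}
Transport the order on the parts to~$\Av_k$.
If $\tau$ is the least element of the part of~$\sigma$, then $\tau\le\sigma$, and every $\tau'\in\Av_k\cap[\id,\sigma]$ satisfies $\tau'\preceq\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}\,(ii)]
Put two permutations in the same part when their layers $1,\dots,k-1$ coincide, in positions and in values.
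We check that this partition satisfies the hypotheses of Corollary~\ref{coro:partition} and that its parts are intervals.

Let $m_1(\sigma):=\sum_{a}\max(\sigma(1),\dots,\sigma(a))$, and let $m_{j+1}(\sigma):=m_j(\bar\sigma)$, where $\bar\sigma$ is obtained by deleting the first layer and standardizing.
If $\sigma\le\sigma'$, each term of $m_1(\sigma)$ is at most the corresponding term of~$m_1(\sigma')$.
If the sums are equal, the first layers thus coincide, and $\bar\sigma\le\bar\sigma'$ since deleting common entries lowers $r_\sigma$ and $r_{\sigma'}$ equally.
So $(m_1,\dots,m_{k-1})$ increases strictly in lexicographic order from $\sigma$ to~$\sigma'$, unless they are in the same part.
Ordering the parts by this vector, with ties broken arbitrarily, gives the second hypothesis.
It also shows that the parts are order convex.

Fix~$\sigma$ and call \defn{free} the positions of its entries of layer at least~$k$.
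For a free position~$i$, let $B_i$ be the largest value of layer $k-1$ to the left of~$i$, which is weakly increasing in~$i$.
The part of~$\sigma$ consists of the permutations~$\rho$ which agree with~$\sigma$ outside the free positions and satisfy $\rho(i)<B_i$ at the free positions.
These conditions are clearly necessary.
Conversely, they prevent a free entry from preceding a smaller nonfree entry, so the nonfree entries keep their layers and the free ones have layer at least~$k$.

Undoing an inversion between free positions preserves these conditions.
So the part has a least element, whose free entries are increasing.
It is the only element of the part with at most $k$ layers, which gives the first hypothesis.
Finally, let $\omega$ be the lexicographically largest element of the part, and let $\rho$ be another element, first differing from~$\omega$ at position~$i$.
Exchanging the values $\rho(i)$ and $\omega(i)$ in~$\rho$ gives a larger permutation of the part, which agrees with~$\omega$ up to position~$i$.
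Iterating, we get $\rho\le\omega$.
The part is thus an interval.
\end{proof}

\section{Congruences whose transversals are bases}
\label{sec:classification}

In this section, we prove Theorem~\ref{thm:main1}.
Its implication (ii)~$\Rightarrow$~(i) follows from Corollary~\ref{coro:partition} and Theorem~\ref{thm:main2}\,(i), by ordering the blocks along a linear extension of the quotient lattice.

\subsection{The record congruence}

\begin{definition}
\label{def:record}
The \defn{record congruence} of~$\ASM_n$ is defined by the tests $(a,b,v)$ with $v\in\{a,b\}$.
\end{definition}

A permutation passes $(v,b,v)$ when $\max_{i\le v}\sigma(i)\le b$, and passes $(a,v,v)$ when $\min_{i>a}\sigma(i)>v$.
So two permutations are in the same block if and only if they have the same left-to-right maxima and the same right-to-left minima, in positions and in values.
Up to symmetry, these blocks and the next argument appear in the work of M.~B\'ona~\cite{Bona}.

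\begin{proof}[Proof of (iii)~$\Rightarrow$~(ii)]
For $k=2$ this is Theorem~\ref{thm:HPS}\,(ii), and for $k\ge\max(4,n)$ it is trivial.
For $k=3$, call \defn{inner} the entries which are neither left-to-right maxima nor right-to-left minima.
A permutation contains $4321$ if and only if two inner entries form an inversion.
Exchanging these two entries gives a smaller permutation with the same prefix maxima and suffix minima.
So each block has a least element, whose inner entries are increasing, and it is the only element of~$\Av_3$ in the block.
\end{proof}

\subsection{Matchable congruences}

\begin{definition}
A congruence is \defn{$k$-matchable} if each transversal~$Z$ admits a bijection $\mu:Z\to\Av_k$ such that $\mu(\sigma)$ is maximal in $\Av_k\cap[\id,\sigma]$ for all $\sigma\in Z$.
\end{definition}

\begin{proposition}
A congruence satisfying Theorem~\ref{thm:main1}\,(i) is $k$-matchable.
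\end{proposition}

\begin{proof}
Take $R=\Z[q,q^{-1}]$ and a transversal $\sigma_1,\dots,\sigma_N$.
Let $(\psi_j)$ be the basis dual to~$(T_{\sigma_j})$.
For $i\ne j$, draw an arrow $i\to j$ if $\psi_j(\beta)\ne0$ for some lift~$\beta$ of~$\sigma_i$.
Any lifts~$\beta_i$ of the~$\sigma_i$ satisfy $\psi_j(\beta_i)=\delta_{i,j}$ modulo~$q-1$.
So the determinant of $(\psi_j(\beta_i))_{i,j}$, which is a unit, is a power of~$q$.
Changing a single lift shows that each $\psi_i(\beta_i)$ is a power of~$q$ as well.

Suppose that there is a directed cycle, and take a shortest one, which has no chord.
Choose lifts witnessing its arrows, and $\beta_i=T_{\sigma_i}$ outside the cycle.
The determinant then has exactly two nonzero terms: the diagonal one, and one given by the cycle, which is divisible by $(q-1)^2$.
But a nonzero difference of two powers of~$q$ has a simple root at~$1$, a contradiction.

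We can therefore assume that $i\to j$ implies $j<i$.
Over $\mathbb Q(q)$, the elements $T_p,T_p^{-1}$ have the same span as $1,T_p$, so the lifts of~$\sigma$ have the same span as the~$T_\rho$ with $\rho\le\sigma$.
Hence $T_{\sigma_1},\dots,T_{\sigma_i}$ have the same span as the~$T_\rho$ with $\rho$ in $L_i:=\bigcup_{j\le i}[\id,\sigma_j]$.
This span has dimension $|\Av_k\cap L_i|$, by Lemma~\ref{lem:span} and since $(T_\tau)_{\tau\in\Av_k}$ is a basis.
So $L_i\smallsetminus L_{i-1}$ contains exactly one element~$\mu(\sigma_i)$ of~$\Av_k$.
It is maximal in $\Av_k\cap[\id,\sigma_i]$ because $L_{i-1}$ is a lower set, and $\mu$ is bijective because $N=|\Av_k|$.
\end{proof}

The next two statements thus complete the proof of Theorem~\ref{thm:main1}.

\begin{proposition}
A $3$-matchable congruence is the record congruence.
If a congruence is $k$-matchable with $k\ge4$, then it is the equality and $n\le k$.
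\end{proposition}

\begin{proof}
By Proposition~\ref{prop:layers}, $\mu(\sigma)\in\Av_{k-1}$ implies $\sigma=\mu(\sigma)$.
So an element of~$\Av_{k-1}$ belongs to every transversal, that is, it is alone in its block.
By Lemma~\ref{lem:separation}, the set~$J$ defining the congruence contains all tests if $k\ge4$, and all tests of the record congruence if $k=3$.
Moreover, there are $|\Av_k|$ blocks.
This forces $n\le k$ in the first case, and by Lemma~\ref{lem:separation} it excludes any further test in the second.
\end{proof}

\begin{proposition}
A $2$-matchable congruence is catalan.
\end{proposition}

\begin{proof}
We use induction on~$n$, the case $n\le2$ being clear.
Let $J$ be the set of tests of the congruence.
The permutations fixing~$n$ pass all tests with $a+b-v=n-1$, and the other tests are those of~$\ASM_{n-1}$.
So $J$ induces a congruence of~$\ASM_{n-1}$.
Any of its transversals extends to a transversal for~$J$ by adding permutations which move~$n$.
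By Proposition~\ref{prop:layers}, $\sigma$ fixes~$n$ if and only if $\mu(\sigma)$ does.
The induced congruence is therefore $2$-matchable, hence catalan.
The same holds for the permutations fixing~$1$.

Call \defn{top} the tests $(a,n-a,1)$, and let $J_0$ be the set of the other tests of~$J$.
We have shown that $J_0$ comes from a map~$W$ which is defined, and satisfies the conditions of a wall, everywhere except at the apex.
As $W(n-2,1)\le W(n-1,2)$, we can choose a point $(a',n-a')$ between these two.
With $\theta':=(a',n-a',1)$, the set $J_0\cup\{\theta'\}$ then defines a catalan congruence.

Let $X$ be the set of permutations failing all tests of~$J_0$.
It contains $w_0$ and all~$w_0s_a$, so each top test splits it.
Every permutation outside~$X$ passes~$\theta'$, so $J_0$ has $C_n-1$ blocks.
As $J$ has $C_n$ blocks, Lemma~\ref{lem:separation} shows that it contains exactly one top test $\theta=(a,n-a,1)$, and $X$ is the only block of~$J_0$ split by~$\theta$.
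We may assume that $\theta\ne\theta'$.

By Theorem~\ref{thm:HPS}\,(ii), $X$ contains $321$-avoiding permutations $\tau_0$ failing~$\theta'$ and $\tau_1$ passing~$\theta'$.
If $\tau_1$ passed~$\theta$, then $\tau_1$ and $w_0s_{a'}$ would extend to a transversal whose elements all pass~$\theta'$.
None of them would be above~$\tau_0$, contradicting matchability.
So $\tau_1$ fails~$\theta$, and as it avoids $321$, we get
\[
\tau_1=(n-a+1,\dots,n,\,1,\dots,n-a).
\]
This permutation fails the tests of~$W$ at $(n-2,1)$ and $(n-1,2)$.
In other words, it has no entry weakly smaller than $W(n-2,1)$ in both coordinates, and no entry strictly larger than $W(n-1,2)$ in both coordinates.
These two points have coordinates in~$[n-1]$.
Considering the entries $(a+1,1)$, $(1,n-a+1)$, $(a,n)$ and $(n,n-a)$, we obtain $W(n-2,1)\le(a,n-a)\le W(n-1,2)$.
Hence $J$ is the set of tests of a wall.
\end{proof}

\section{Lexicographic initial ideals}
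\label{sec:lex}

In this section, we prove Theorem~\ref{thm:main3}\,(i).
Monomials are ordered lexicographically with $x_1<\dots<x_n$, and those outside the initial ideal are called \defn{standard}.
We need the following result, stated here with the variables reversed.

\begin{theorem}[{\cite[Sects.~3 and~4]{ABB}}]
\label{thm:ABB}
The standard monomials of $\langle\QSym_n^+\rangle$ are the $C_n$ monomials~$x^d$ such that $d_v+\dots+d_n\le n-v$ for all $v\in[n]$.
\end{theorem}

\subsection{Branching}

For a finite set~$Z$ of words of length~$N$ and a letter~$m$, let $Z_m$ be the set of words~$z$ with $mz\in Z$.
We say that $Z$ \defn{supports} $d\in\N^N$ if either $N=0$ and $Z\ne\varnothing$, or $Z_m$ supports $(d_2,\dots,d_N)$ for at least $d_1+1$ letters~$m$.
This property is preserved by enlarging~$Z$ and by renaming the letters injectively.
An immediate induction also shows:
\begin{itemize}
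\item[($*$)] if $Z$ supports a concatenation $d'd''$, then the set of prefixes of the length of~$d'$ supports~$d'$, and the set of continuations of some such prefix supports~$d''$.
\end{itemize}
The next lemma is half of the description of standard monomials in~\cite{CM,FRR}.

\begin{lemma}
\label{lem:lexgame}
If a finite set $Z\subset\K^N$ does not support~$d$, then $x^d$ is the leading monomial of a polynomial vanishing on~$Z$.
\end{lemma}

\begin{proof}
This is clear for $N=0$.
Otherwise, let $y:=x_2^{d_2}\cdots x_N^{d_N}$, and let $B$ be the set of the at most~$d_1$ letters~$m$ such that $Z_m$ supports $(d_2,\dots,d_N)$.
For each other first letter~$m$, induction gives $f_m(x_2,\dots,x_N)$ vanishing on~$Z_m$, with leading term~$y$.
If $L_m(x_1)$ are the Lagrange interpolation polynomials of these letters, then
\[
x_1^{d_1-|B|}\prod_{m\in B}(x_1-m)\cdot\Big(y+\sum_{m\notin B}L_m(x_1)(f_m-y)\Big)
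\]
has the required properties.
\end{proof}

\subsection{Partial walls}

To analyze the elements of $\Max(W)$ with a given first letter, we enlarge the class of walls.

\begin{definition}
Consider integers $0\le N\le M$ and $E_1\le\dots\le E_N\le M$ with $E_v\ge v$.
A \defn{partial wall} is an order preserving map $W=(a,b)$ from $\{(u,v)\mid v\in[N],\ E_v\le u\le M\}$ to~$\Z^2$, with $a(u,v)+b(u,v)=u+v$, such that
\begin{enumerate}[(a)]
\item $a(E_v,v)=v$ for all $v\in[N]$,
\item $a(M,N)=N$ if $N>0$,
\item $E_{v+1}\le F_v+1$ for all $v\in[N-1]$, where $F_v:=\max\{u\mid a(u,v)=v\}$.
\end{enumerate}
\end{definition}

The extended walls of Section~\ref{subsec:maxima} are partial walls with $M=N=n$ and~$E_v=v$.
In general, $v\le a(u,v)\le N$ and $v\le b(u,v)\le M$.
So the greedy rule associates to each path $u_1\le\dots\le u_N$ an injection $[N]\to[M]$, which we view as a word.
We denote by~$Z(W)$ the set of these words.

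Observe that $F_1\le\dots\le F_N=M$.
Indeed, either $F_v<E_{v+1}\le F_{v+1}$, or $(F_v,v+1)$ is in the domain and $a(F_v,v+1)\le a(F_v,v)+1=v+1$.
For $m\le M$, we let $h(m)$ be the least~$h$ with $m\le F_h$.

\begin{lemma}
\label{lem:split}
Let $m$ be the first letter of a word of~$Z(W)$, and let $h:=h(m)$.
Then $m\ge E_h$, and the following formulas define partial walls:
\begin{align*}
W'(u,v)&:=W(u+1,v)-(1,0),& (N',M')&:=(h-1,m-1),\\
W''(u,v)&:=W(u+h,v+h)-(h,h),& (N'',M'')&:=(N-h,M-h),
\end{align*}
with $E'_v:=F_v$ and $E''_v:=\max(m,E_{v+h})-h$.
For each $\sigma\in Z(W)$ with $\sigma(1)=m$, the word $\sigma(2)\cdots\sigma(h)$ is in~$Z(W')$, and the increasing bijection $[M]\smallsetminus\sigma([h])\to[M-h]$ sends the word $\sigma(h+1)\cdots\sigma(N)$ into~$Z(W'')$.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma_U$ with $\sigma(1)=m$.
At step~$v$, there are $a_v-v+1$ unused rows among $1,\dots,a_v$.
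So row~$1$ is used at the first step~$p$ with $a_p=p$, that is, with $u_p\le F_p$.
If $p>1$, then $a_{p-1}\ge p=a_p$, so $b_{p-1}<b_p$.
Hence column~$b_p$ is unused before step~$p$, and $m=b_p=u_p$.
Since $F_v<u_v\le m\le F_p$ for $v<p$, we get $p=h$, and thus $m\ge E_h$.

We now check that $W'$ is a partial wall.
We have $v\le F_v\le m-1$ for $v<h$.
Condition~(a) holds since $a(F_v+1,v)=v+1$, and~(b) since $h\le a(m,h-1)\le a(m,h)=h$.
For~(c), let $v<h-1$.
There is nothing to prove if $F_{v+1}=F_v$.
Otherwise, $F_{v+1}-1\ge E'_v$ and $a(F_{v+1},v)\le a(F_{v+1},v+1)=v+1$, whence $F'_v\ge F_{v+1}-1=E'_{v+1}-1$.
For~$W''$, the inequalities $m\le F_h\le F_{v+h}$ give~(a) and $F''_v=F_{v+h}-h$, and (b) and~(c) follow.

Finally, the steps $v<h$ use the rows $2,\dots,h$.
After lowering the rows by one, they are the greedy rule for~$W'$ along the path $(u_v-1)_{v<h}$.
The first $h$ steps use the rows $1,\dots,h$ and $h$ columns of index at most~$m$, while $b_v\ge m$ for $v>h$.
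After deleting these rows and columns, the remaining steps are thus the greedy rule for~$W''$ along the path $(u_v-h)_{v>h}$.
\end{proof}

\begin{proposition}
\label{prop:support}
If $W$ is a partial wall and $Z(W)$ supports~$d$, then $d_v+\dots+d_N\le M-E_v$ for all $v\in[N]$.
\end{proposition}

\begin{proof}
We use induction on~$N$, with nothing to prove for $N=0$.
Write $S_v:=d_v+\dots+d_N$ and $S_{N+1}:=0$.
Let $G$ be the set of letters~$m$ such that $Z(W)_m$ supports $(d_2,\dots,d_N)$, so that $|G|\ge d_1+1$.
Consider $m\in G$, and set $h:=h(m)$ and $\phi(m):=m+S_{h+1}$.
By Lemma~\ref{lem:split} and~($*$), the set $Z(W')$ supports $(d_2,\dots,d_h)$ and the set $Z(W'')$ supports $(d_{h+1},\dots,d_N)$.
The induction hypothesis gives
\begin{align}
F_v+S_{v+1}&<\phi(m)&&\text{for }1\le v<h,\label{eq:first}\\
S_v&\le M-\max(m,E_v)&&\text{for }h<v\le N.\label{eq:second}
\end{align}
In particular $\phi(m)\le M$, which also holds if $h=N$.
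The desired inequality follows from~\eqref{eq:second} for $v>h$.
For $2\le v\le h$, we deduce from~\eqref{eq:first} and~(c) that $S_v\le M-F_{v-1}-1\le M-E_v$.

It remains to treat $v=1$.
We claim that $\phi$ is strictly increasing on~$G$.
Let $m'<m$ in~$G$ and $v:=h(m')\le h(m)$.
The claim is clear if $v=h(m)$, and otherwise $\phi(m')\le F_v+S_{v+1}<\phi(m)$ by~\eqref{eq:first}.
Moreover, $\phi(m)\ge E_1+S_2$ for all $m\in G$, by $m\ge E_1$ if $h(m)=1$ and by~\eqref{eq:first} otherwise.
So $\phi$ embeds~$G$ in the integer interval $[E_1+S_2,M]$, and $d_1\le M-E_1-S_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}\,(i)]
By Proposition~\ref{prop:greedy}, Lemma~\ref{lem:lexgame} and Proposition~\ref{prop:support}, the standard monomials of~$I$ are among the $C_n$ monomials of Theorem~\ref{thm:ABB}.
As $I$ is the ideal of $C_n$ points, it has exactly $C_n$ standard monomials.
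\end{proof}

\section{Top degree components}
\label{sec:gr}

In this section, we prove Theorem~\ref{thm:main3}\,(ii).
We write $M_\alpha$ for the monomial quasi-symmetric polynomial of a composition~$\alpha$, for instance $M_{21}=\sum_{i<j}x_i^2x_j$.

\subsection{The excedance congruence}

We first give a short proof of the known ``if'' part~\cite{BG,BGNST}, since we need the polynomials that it produces.
Represent $\sigma$ by the chords joining $2i-1$ to $2\sigma(i)$ on the points $1,\dots,2n$.
Call $\sigma$ \defn{noncrossing} if no two chords cross.
For~$W^+$, step~$v$ of the greedy rule joins the largest unused odd point and the largest unused even point among $1,\dots,u_v+v$.
By induction, the unused points alternate in parity, so these two points are consecutive among the unused ones.
Hence $\Max(W^+)$ consists of noncrossing permutations, and of all $C_n$ of them.

Let $y_1,y_2,\dots$ be noncommuting variables and $\Gamma(z):=1+\sum_{p\ge1}z^py_p$.
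For a nonempty composition~$\alpha$, let $P_\alpha$ be the coefficient of $y_{\alpha_1}y_{\alpha_2}\cdots$ in
\[
\Gamma(x_1)\Gamma(t_1)^{-1}\Gamma(x_2)\Gamma(t_2)^{-1}\cdots\Gamma(x_n)\Gamma(t_n)^{-1}.
\]
Then $P_\alpha$ is the sum of~$M_\alpha$ and of terms of lower degree.
At a noncrossing permutation, the factors cancel along the chords, so $P_\alpha$ vanishes.
Thus $\gr I\supseteq\langle\QSym_n^+\rangle$ for~$W^+$, with equality since both ideals have codimension~$C_n$.
Conjugating by~$w_0$ amounts to reversing both $(x_i)$ and~$(t_i)$, which gives the same conclusion for~$W^-$.

\subsection{Polynomials of low degree}

We call \defn{quadratic} a polynomial of degree at most~$2$.
A \defn{hexagon} is a set of six permutations which agree outside three given positions.

\begin{lemma}
\label{lem:low}
Let $g$ be quadratic.
\begin{enumerate}[(i)]
\item If $g$ vanishes at five elements of a hexagon, then it vanishes at the sixth.
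\item The polynomial $M_{21}+g$ does not vanish on a whole hexagon.
\item If $g$ vanishes at all permutations of length at most~$2$, then it vanishes on~$\Ss_n$.
\item If $n=4$ and $g$ vanishes at the identity, at the six transpositions, at $2143$, and at one of $3124$ and $1423$, then it vanishes on~$\Ss_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Antisymmetrize in three variables $x_i,x_j,x_l$ with $i<j<l$.
This kills the monomials of degree at most~$2$ in these variables.
It sends $x_i^2x_j$, $x_i^2x_l$, $x_j^2x_l$ to $\Delta$, $-\Delta$, $\Delta$, where $\Delta:=(x_i-x_j)(x_i-x_l)(x_j-x_l)$.
So it sends $g$ to~$0$ and $M_{21}+g$ to~$\Delta$, proving~(i) and~(ii).

For~(iii), the divided difference $\partial_\sigma g$ is zero when $\ell(\sigma)\ge3$.
Its value at $(t_1,\dots,t_n)$ is a combination of the values of~$g$ at the permutations $\rho\le\sigma$, in which $\sigma$ has a nonzero coefficient.
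We conclude by induction on~$\ell(\sigma)$.

For~(iv), we may assume by conjugation by~$w_0$ that $g$ vanishes at $3124$, hence at $2314$ by~(i).
The only remaining permutations of length at most~$2$ are $1342$ and~$1423$.
Among the permutations of length at most~$2$, the polynomial $(t_4-x_4)(t_3-x_4)$ is nonzero only at $1342$, and $(t_4-x_4)(t_4-x_3)$ only at~$1423$.
By~(iii), $g$ thus agrees on~$\Ss_4$ with $(t_4-x_4)\big(\lambda(t_3-x_4)+\nu(t_4-x_3)\big)$ for some $\lambda,\nu\in\K$.
Evaluating at $1432$ and $4231$ gives
\[
\lambda(t_3-t_2)+\nu(t_4-t_3)=0=\lambda(t_3-t_1)+\nu(t_4-t_3),
\]
so $\lambda=\nu=0$.
\end{proof}

\subsection{The cubic obstruction}

We conclude with a stronger form of the ``only if'' part of Theorem~\ref{thm:main3}\,(ii): a single quasi-symmetric polynomial suffices to exclude all other walls.

\begin{proposition}
If $M_{21}$ is the top degree component of a polynomial~$f$ vanishing on $\Max(W)$, then $W=W^+$ or $W=W^-$.
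\end{proposition}

\begin{proof}
We use induction on~$n$, for all choices of the~$t_i$. There is nothing to prove for $n\le3$, so let $n\ge4$.
The hypothesis is preserved by conjugation by~$w_0$, because $M_{21}+M_{12}$ is symmetric, hence constant on~$\Ss_n$.
Set $g:=f-P_{21}$.
It is quadratic, and it vanishes at the noncrossing elements of~$\Max(W)$.

Specializing $x_n=t_n$ or $x_1=t_1$ in~$f$ and using~\eqref{eq:parabolic}, we see by induction that each of the two restrictions of~$W$ to order $n-1$ is $W^+$ or~$W^-$.
For $n\ge5$, they both contain the point $(u,v)=(3,2)$, so they have the same sign.

\smallskip
\emph{Different signs.}
Then $n=4$, and monotonicity forces $W(3,1)=(2,2)$, so $w_0s_2=4231$ is in~$\Max(W)$.
In order~$3$, the set $\Max(W^+)$ omits only $231$, and $\Max(W^-)$ only~$312$.
By~\eqref{eq:parabolic}, $\Max(W)$ thus contains the identity, the six transpositions, $2143$, and either both $3124$ and $1342$, or both $1423$ and $2314$.
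All these permutations are noncrossing, except $1342$ and~$2314$.
By Lemma~\ref{lem:low}\,(iv), $g$ vanishes on~$\Ss_4$, so $P_{21}$ vanishes at $1342$ or at~$2314$.
Each of these two forms a hexagon with five noncrossing permutations, contradicting Lemma~\ref{lem:low}\,(ii).

\smallskip
\emph{Equal signs.}
By symmetry, assume that $W$ agrees with~$W^+$ outside the apex.
By~\eqref{eq:parabolic}, $g$ vanishes at all noncrossing permutations of the subgroups $\Ss_m\times\Ss_{n-m}$ with $0<m<n$.
As $n\ge4$, each permutation of length at most~$2$ lies in such a subgroup, and it is either noncrossing or forms a hexagon with five noncrossing elements of this subgroup.
By Lemma~\ref{lem:low}\,(i) and~(iii), $g$ vanishes on~$\Ss_n$, so $P_{21}$ vanishes on~$\Max(W)$.

Suppose that $W\ne W^+$, and write $W(n-1,1)=(a,n-a)$.
Monotonicity leaves only $a=h+1$ if $n=2h$, and $a=h$ if $n=2h+1$.
The permutation $w_0s_a$ is in~$\Max(W)$, since it is not congruent to~$w_0$.
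In both cases, its chords are $\{p,2n+1-p\}$ for $p\le n-3$, together with
\[
\{n-2,n+1\},\qquad\{n-1,n+2\},\qquad\{n,n+3\}.
\]
The five other ways to join the odd points to the even points among $n-2,\dots,n+3$ are noncrossing.
So $P_{21}$ vanishes on a hexagon, contradicting Lemma~\ref{lem:low}\,(ii).
\end{proof}

\begin{thebibliography}{BGNST25}

\bibitem[ABB04]{ABB}
J.-C.~Aval, F.~Bergeron, and N.~Bergeron.
Ideals of quasi-symmetric functions and super-covariant polynomials for $S_n$.
\emph{Adv. Math.}, 181:353--367, 2004.

\bibitem[BB05]{BB}
A.~Bj\"orner and F.~Brenti.
\emph{Combinatorics of Coxeter groups}. Springer, 2005.

\bibitem[BG23]{BG}
N.~Bergeron and L.~Gagnon.
The excedance quotient of the Bruhat order, quasisymmetric varieties and Temperley--Lieb algebras.
arXiv:2302.10814.

\bibitem[BGNST25]{BGNST}
N.~Bergeron, L.~Gagnon, P.~Nadeau, H.~Spink, and V.~Tewari.
Equivariant quasisymmetry and noncrossing partitions.
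arXiv:2504.15234.

\bibitem[B\'on97]{Bona}
M.~B\'ona.
Permutations avoiding certain patterns: the case of length 4 and some generalizations.
\emph{Discrete Math.}, 175:55--67, 1997.

\bibitem[CM95]{CM}
L.~Cerlienco and M.~Mureddu.
From algebraic sets to monomial linear bases by means of combinatorial algorithms.
\emph{Discrete Math.}, 139:73--87, 1995.

\bibitem[DG15]{DG}
F.~Digne and T.~Gobet.
Dual braid monoids, Mikado braids and positivity in Hecke algebras.
arXiv:1508.06817.

\bibitem[DJ86]{DJ}
R.~Dipper and G.~James.
Representations of Hecke algebras of general linear groups.
\emph{Proc. London Math. Soc.}, 52:20--52, 1986.

\bibitem[Dye91]{Dyer}
M.~Dyer.
On the ``Bruhat graph'' of a Coxeter system.
\emph{Compositio Math.}, 78:185--191, 1991.

\bibitem[FRR06]{FRR}
B.~Felszeghy, B.~R\'ath, and L.~R\'onyai.
The lex game and some applications.
\emph{J. Symbolic Comput.}, 41:663--681, 2006.

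\bibitem[Gob16]{Gobet}
T.~Gobet.
Coxeter--Catalan combinatorics and Temperley--Lieb algebras.
arXiv:1608.04530.

\bibitem[HPS25]{HPS}
F.~Hivert, V.~Pilaud, and L.~Schwob.
Heaps of rhombic dodecahedra, catalan congruences on alternating sign matrices, and bases of the Temperley--Lieb algebra.
arXiv:2511.06968.

\bibitem[RSS09]{RSS}
K.~N.~Raghavan, P.~Samuel, and K.~V.~Subrahmanyam.
RSK bases and Kazhdan--Lusztig cells.
arXiv:0902.2842.

\bibitem[Vie77]{Viennot}
X.~G.~Viennot.
Une forme g\'eom\'etrique de la correspondance de Robinson--Schensted.
In \emph{Combinatoire et repr\'esentation du groupe sym\'etrique}, Lecture Notes in Math.~579, pages 29--58. Springer, 1977.

\bibitem[Zin02]{Zinno}
M.~G.~Zinno.
A Temperley--Lieb basis coming from the braid group.
\emph{J. Knot Theory Ramifications}, 11:575--599, 2002.

\end{thebibliography}

\end{document}
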